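\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Riesz Basis Criterion]{A Short Proof of the
Gesztesy--Tkachenko Basis Criterion for Periodic and Antiperiodic
Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Tkachenko characterized, in terms of eigenvalues alone, the
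complex potentials $V\in L^2([0,\pi];dx)$ for which the periodic or
antiperiodic operator $-d^2/dx^2+V$ has a Riesz basis of root vectors. We give
a short, self-contained proof, valid for $V\in L^1([0,\pi];dx)$. Necessity and
sufficiency both follow from one identity, obtained by integration by parts.

The same identity yields the criterion for Schauder bases in
$L^p([0,\pi];dx)$, $p\in(1,\infty)$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Consider the differential expression
\begin{equation}
L=-\frac{d^2}{dx^2}+V(x), \quad x\in[0,\pi], \qquad V\in L^1([0,\pi];dx),
\label{1.1}
\end{equation}
with $V$ complex-valued. Let $H^P$, $H^{AP}$, and $H^D$ be the operators in
$L^2([0,\pi];dx)$ which act as $L$ on the functions $g$ satisfying
$g,g'\in AC([0,\pi])$, $Lg\in L^2([0,\pi];dx)$, and, respectively,
\begin{align}
& g(\pi)=g(0), \quad g'(\pi)=g'(0) && \text{(periodic conditions),}
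\label{1.2} \\
& g(\pi)=-g(0), \quad g'(\pi)=-g'(0) && \text{(antiperiodic conditions),}
\label{1.3} \\
& g(0)=g(\pi)=0 && \text{(Dirichlet conditions).} \label{1.4}
\end{align}

All three spectra are discrete. For large $n\in\bbN$, the neighborhood
\begin{equation}
D_n=\big\{\zeta^2 \,\big|\, \zeta\in\bbC,\ |\zeta-n|<1/4\big\} \label{1.5}
\end{equation}
of $n^2$ contains one eigenvalue $\mu_n$ of $H^D$. It also contains two
eigenvalues $\lambda_n^+,\lambda_n^-$, counted with algebraic multiplicity, of
$H^P$ if $n$ is even and of $H^{AP}$ if $n$ is odd. Only finitely many
eigenvalues remain, and these may be labeled arbitrarily. (These classical
facts are reproved in Lemma \ref{l2.1}.)

A {\it root vector} of an operator $H$ associated with an eigenvalue $\lambda$
is a nonzero element of $\ker\big((H-\lambda I)^k\big)$ for some $k\in\bbN$.

\begin{definition} \label{d1.1}
A sequence $\{h_k\}_{k\in\bbN}$ in a Banach space is a Schauder basis if every
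vector has exactly one norm convergent expansion $\sum_{k}a_kh_k$,
$a_k\in\bbC$. A Riesz basis of a Hilbert space is the image of an orthonormal
basis under a bounded, boundedly invertible operator.
\end{definition}

Our purpose is to give a short proof of the following theorem, established by
Gesztesy and Tkachenko \cite[Theorem 1.2]{GT12} for $V\in L^2([0,\pi];dx)$.

\begin{theorem} \label{t1.2}
Let $V\in L^1([0,\pi];dx)$. \\
$(i)$ There is a Riesz basis of $L^2([0,\pi];dx)$ consisting of root vectors
of $H^P$ if and only if
\begin{equation}
\sup_{\substack{k\in\bbN,\\ \lambda_{2k}^+\neq\lambda_{2k}^-}}
\frac{|\mu_{2k}-\lambda_{2k}^{\pm}|}{|\lambda_{2k}^+-\lambda_{2k}^-|}<\infty.
\label{1.6}
\end{equation}
$(ii)$ There is a Riesz basis of $L^2([0,\pi];dx)$ consisting of root vectors
of $H^{AP}$ if and only if
\begin{equation}
\sup_{\substack{k\in\bbN,\\ \lambda_{2k+1}^+\neq\lambda_{2k+1}^-}}
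\frac{|\mu_{2k+1}-\lambda_{2k+1}^{\pm}|}
{|\lambda_{2k+1}^+-\lambda_{2k+1}^-|}<\infty. \label{1.7}
\end{equation}
\end{theorem}

\begin{remark} \label{r1.3}
The quotients for the two choices of sign differ by at most one, and finitely
many indices do not affect either condition. Thus \eqref{1.6} (resp.,
\eqref{1.7}) says that the numbers
\begin{equation}
\kappa_n=\frac{|\mu_n-\lambda_n^+|+|\mu_n-\lambda_n^-|}
{|\lambda_n^+-\lambda_n^-|} \label{1.8}
\end{equation}
are bounded over the large even (resp., odd) $n$ with
$\lambda_n^+\neq\lambda_n^-$.
\end{remark}

With little extra work we also obtain \cite[Theorem 1.4, Corollary 1.5]{GT12}.
If $f$ is a root vector, then $f$ and $Lf$ are continuous, so the root vectors
do not change when the operators are realized in $L^p([0,\pi];dx)$.

\begin{theorem} \label{t1.4}
Let $V\in L^1([0,\pi];dx)$ and $p\in(1,\infty)$. There is a Schauder basis of
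$L^p([0,\pi];dx)$ consisting of root vectors of $H^P$ $($resp., $H^{AP}$$)$ if
and only if \eqref{1.6} $($resp., \eqref{1.7}$)$ holds.
\end{theorem}

\begin{corollary} \label{c1.5}
If $H^P$ or $H^{AP}$ has a Schauder basis of root vectors in
$L^2([0,\pi];dx)$, then it has a Riesz basis of root vectors.
\end{corollary}

Both theorems come from one formula (Theorem \ref{t3.1}): if
$\lambda_n^+\neq\lambda_n^-$ and $f$ is an $L^2$-normalized eigenfunction for
either of these eigenvalues, then
\begin{equation}
\kappa_n\,\bigg|\int_0^\pi dx\,f(x)^2\bigg|=1+O(1/n). \label{1.9}
\end{equation}

To compare this with earlier work, we recall the two known approaches. The
proof in \cite{GT12} rests on Floquet theory. It constructs a biorthogonal
system separately for each configuration of $\lambda_n^+,\lambda_n^-,\mu_n$,
and it estimates the difference of the diagonal entries of the monodromy
matrix by interpolation in a Paley--Wiener space. Djakov and Mityagin
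\cite{DM12} gave a second proof. They use the Lyapunov--Schmidt reduction to a
$2\times2$ matrix depending on the spectral parameter, together with two-sided
inequalities, developed in \cite{KM01}, \cite{DM03}, \cite{DM06}, \cite{DM09},
between the off-diagonal entries of that matrix and the sides of the triangle
with vertices $\lambda_n^+,\lambda_n^-,\mu_n$ (see \cite{DM20} for a survey).
Their theorem covers $H^{-1}$-potentials and Dirac operators, which we do not
treat; in particular, the passage from $L^2$ to $L^1$ above is not new. The
proof given here needs no Floquet theory, interpolation, or Lyapunov--Schmidt
reduction. It treats $H^P$ and $H^{AP}$ together, and its only case
distinction is whether $\lambda_n^+=\lambda_n^-$.

Several ingredients are borrowed. Section \ref{s2} is standard perturbation
theory, included so that the proof is complete: for the estimate of the Riesz
projections see \cite[Proposition 5]{DM03}, and for the resulting basis of
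subspaces see \cite{Sh79} and \cite[Ch.\ VI]{GK69}. The reduction of the basis
property to a lower bound on $|\int_0^\pi dx\,f(x)^2|$, or on the angle between
two eigenfunctions, appears in \cite[Theorems 1 and $1'$]{SV09} and
\cite[Sect.\ 3]{DM12}. In Section \ref{s3} we choose a combination of
(anti)periodic root vectors that vanishes at the endpoints and pair it with a
Dirichlet eigenfunction. This device comes from the work of Kappeler, Djakov,
and Mityagin \cite{KM01}, \cite{DM03}, \cite{DM06}; see also Batal
\cite[Sect.\ 4]{Ba12} for a Neumann version. Our contribution is to combine it
with the bilinear orthogonality of the two eigenfunctions. This gives the
identity \eqref{3.5}, from which \eqref{1.9} can be read off. We have not found
\eqref{1.9} in the literature, although related asymptotic formulas for
$\lambda_n^+-\lambda_n^-$ and $\mu_n-\lambda_n^+$ are derived in \cite{DM13}
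under additional hypotheses on the Lyapunov--Schmidt matrix.

Finally, we fix the notation. We abbreviate $L^p=L^p([0,\pi];dx)$, with norm
$\|\cdot\|_p$, and write $\|\cdot\|_{p\to q}$ for the norm of an operator from
$L^p$ to $L^q$. We use the {\it bilinear} form and the functions
\begin{equation}
\la f,g\ra=\int_0^\pi dx\,f(x)g(x), \qquad
c_n(x)=\sqrt{2/\pi}\,\cos(nx), \quad s_n(x)=\sqrt{2/\pi}\,\sin(nx).
\label{1.10}
\end{equation}
The letter $H$ stands for $H^P$ or $H^{AP}$. In statements about $H$, the index
$n$ is even if $H=H^P$ and odd if $H=H^{AP}$. Constants denoted by $C$ or
implied by $O(\cdot)$ depend only on $\|V\|_1$ (and on $p$ in Section
\ref{s5}).

\section{Perturbation Theoretic Preliminaries} \label{s2}

In this section we compare $H$ and $H^D$ with the operators for $V=0$. We use
the basic properties of Riesz projections \cite[Sects.\ I.4.6, III.6]{Ka80}:
projections for disjoint parts of the spectrum annihilate each other; if the
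rank is finite, the range is the sum of the corresponding root subspaces; and
the rank is constant along a norm continuous family of projections.

\begin{lemma} \label{l2.1}
For all sufficiently large $N\in\bbN$ the following hold: \\
$(i)$ The spectra of $H$ and $H^D$ lie in the union of the disk
$B_N=\{z\in\bbC\,|\,|z|<(N+1/2)^2\}$ and the sets $D_m$, $m>N$. The Riesz
projection for each of these sets has the same rank as for $V=0$. \\
$(ii)$ For $n>N$, let $E_n$ be the range of the Riesz projection of $H$ for
$D_n$. There are a basis $u_n,v_n$ of $E_n$ and an eigenfunction $g_n$ of $H^D$
for $\mu_n$ such that
\begin{equation}
v_n(0)=0, \qquad
\|u_n-c_n\|_\infty+\|v_n-s_n\|_\infty+\|g_n-s_n\|_\infty\leq C/n. \label{2.1}
\end{equation}
\end{lemma}
\begin{proof}
Let $R_0(z)$, $z=\zeta^2$, be the resolvent for $V=0$ and one of the conditions
\eqref{1.2}--\eqref{1.4}. Its integral kernel is symmetric, and for $x\leq y$
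it equals, respectively,
\begin{equation*}
-\frac{\cos(\zeta(\pi/2+x-y))}{2\zeta\sin(\pi\zeta/2)}, \qquad
\frac{\sin(\zeta(\pi/2+x-y))}{2\zeta\cos(\pi\zeta/2)}, \qquad
\frac{\sin(\zeta x)\sin(\zeta(\pi-y))}{\zeta\sin(\pi\zeta)}.
\end{equation*}
Suppose $\dist(\zeta,\bbZ)\geq1/4$. Each numerator is at most
$e^{\tau|\Ima\zeta|}$ in modulus, and each denominator is at least
$C^{-1}|\zeta|e^{\tau|\Ima\zeta|}$, where $\tau=\pi/2$ in the first two cases
and $\tau=\pi$ in the third. Hence $\|R_0(z)\|_{1\to\infty}\leq C/|\zeta|$.

For large $N$ it follows that $\|VR_0(z)\|_{1\to1}\leq1/2$ for all $z$ outside
the sets listed in $(i)$. The operator $R_0(z)$ maps $L^1$ bijectively onto the
functions $g$ with $g,g'\in AC([0,\pi])$ that satisfy the boundary conditions,
and $(L-z)R_0(z)=I+VR_0(z)$. So every such $z$ lies in the resolvent set, and
the resolvent satisfies
\begin{equation}
R(z)=R_0(z)[I+VR_0(z)]^{-1}, \qquad
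\|R(z)-R_0(z)\|_{1\to\infty}\leq C/|z|. \label{2.2}
\end{equation}
The same holds with $\theta V$, $\theta\in[0,1]$, in place of $V$, and the Riesz
projections are then norm continuous in $\theta$. This proves $(i)$.

Let $P_n$ and $P_n^D$ be the Riesz projections of $H$ and $H^D$ for $D_n$; their
ranks are two and one. Since $\partial D_n$ has length $O(n)$, integrating
\eqref{2.2} shows that they differ from their counterparts for $V=0$ by
$O(1/n)$ in the norm $\|\cdot\|_{1\to\infty}$. Therefore
\begin{equation*}
u_n=P_nc_n, \qquad w_n=P_ns_n, \qquad g_n=P_n^Ds_n
\end{equation*}
are uniformly within $O(1/n)$ of $c_n$, $s_n$, and $s_n$, respectively. In
particular, $w_n(0)/u_n(0)=O(1/n)$, and $v_n=w_n-[w_n(0)/u_n(0)]u_n$ satisfies
\eqref{2.1}. As $c_n,s_n$ are orthonormal, \eqref{2.1} gives $g_n\neq0$ and
\begin{equation}
\|au_n+bv_n\|_2^2=\big(|a|^2+|b|^2\big)[1+O(1/n)], \quad a,b\in\bbC,
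\label{2.3}
\end{equation}
so $u_n,v_n$ is a basis of $E_n$.
\end{proof}

\begin{lemma} \label{l2.2}
Let $N$ be sufficiently large and let $S$ be the Riesz projection of $H$ for
$B_N$. Then any basis of $\ran(S)$, together with $\{u_n,v_n\}_{n>N}$, is a
Riesz basis of $L^2$.
\end{lemma}
\begin{proof}
Define
\begin{equation}
Kh=\sum_{n>N}\big[\la h,c_n\ra(u_n-c_n)+\la h,s_n\ra(v_n-s_n)\big].
\label{2.4}
\end{equation}
By \eqref{2.1} and the inequalities of Cauchy--Schwarz and Bessel,
$\|K\|_{2\to2}\leq CN^{-1/2}<1$. Thus $I+K$ is boundedly invertible, and it
maps $c_n$ to $u_n$ and $s_n$ to $v_n$ for $n>N$. Hence $\{u_n,v_n\}_{n>N}$ is a
Riesz basis of its closed span $X$, and $X$ has the same codimension as the
closed span of $\{c_n,s_n\}_{n>N}$. By Lemma \ref{l2.1}\,$(i)$, this codimension
is the rank of $S$. Since $S$ vanishes on $X$, we get $X=\ker(S)$, that is,
$L^2=\ran(S)\dotplus X$.
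\end{proof}

\section{An Identity Linking $H$ and $H^D$} \label{s3}

Integration by parts gives
\begin{equation}
\la Lf,g\ra=\la f,Lg\ra \quad \text{if $f,g\in\dom(H)$, or if
$f,g\in\dom\big(H^D\big)$.} \label{3.1}
\end{equation}
If $Hf=\lambda f$ and $(H-\lambda'I)^kh=0$, then \eqref{3.1} yields
$(\lambda-\lambda')^k\la f,h\ra=0$. Thus
\begin{equation}
\la f,h\ra=0 \quad \text{for all root vectors $h$ of $H$ with eigenvalue
$\lambda'\neq\lambda$.} \label{3.2}
\end{equation}

\begin{theorem} \label{t3.1}
Let $n$ be sufficiently large, suppose $\lambda_n^+\neq\lambda_n^-$, and let
$Hf_n^\pm=\lambda_n^\pm f_n^\pm$, $\|f_n^\pm\|_2=1$. Then
\begin{equation}
\kappa_n\,|\la f_n^\pm,f_n^\pm\ra|=1+O(1/n). \label{3.3}
\end{equation}
\end{theorem}
\begin{proof}
We drop the index $n$. By symmetry it suffices to consider $f=f^+$. Write
$v=\alpha f+\beta f^-$. By \eqref{3.2}, $\la v,f\ra=\alpha\la f,f\ra$.

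Since $v$ is periodic or antiperiodic and $v(0)=0$, we also have $v(\pi)=0$. So
$v\in\dom\big(H^D\big)$, and \eqref{3.1} applies to $v$ and $g$:
\begin{equation}
(\mu-\lambda^-)\la v,g\ra=\la(L-\lambda^-)v,g\ra
=(\lambda^+-\lambda^-)\,\alpha\la f,g\ra. \label{3.4}
\end{equation}
Multiplying by $\la f,f\ra/(\lambda^+-\lambda^-)$, we obtain
\begin{equation}
t\,\la f,f\ra\la v,g\ra=\la v,f\ra\la g,f\ra, \qquad
t=\frac{\mu-\lambda^-}{\lambda^+-\lambda^-}. \label{3.5}
\end{equation}

Now write $f=au+bv$. By \eqref{2.3}, $|a|^2+|b|^2=1+O(1/n)$. By \eqref{2.1},
\begin{equation*}
\begin{aligned}
\la v,g\ra&=1+O(1/n), & \la f,f\ra&=a^2+b^2+O(1/n), \\
\la v,f\ra&=b+O(1/n), \qquad & \la g,f\ra&=b+O(1/n).
\end{aligned}
\end{equation*}
Dividing \eqref{3.5} by $\la v,g\ra$, and then subtracting the result from
$\la f,f\ra$, we find
\begin{equation}
t\,\la f,f\ra=b^2+O(1/n), \qquad (1-t)\la f,f\ra=a^2+O(1/n). \label{3.6}
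\end{equation}
Since $|t|+|1-t|=\kappa_n$, adding the absolute values gives \eqref{3.3}.
\end{proof}

\section{The Proof of Theorem \ref{t1.2}} \label{s4}

Fix $N$ so large that Lemmas \ref{l2.1} and \ref{l2.2} hold and that, for
$n>N$, the error terms in \eqref{2.3} and \eqref{3.3} are at most $1/2$ in
modulus. Then
\begin{equation}
\kappa_n/2\leq|\la f_n^\pm,f_n^\pm\ra|^{-1}\leq2\kappa_n, \qquad
n>N, \; \lambda_n^+\neq\lambda_n^-. \label{4.1}
\end{equation}
By Remark \ref{r1.3}, we must show that $H$ has a Riesz basis of root vectors
if and only if these $\kappa_n$ are bounded.

\begin{proof}[Proof of necessity in Theorem \ref{t1.2}]
Let $\{h_k\}_{k\in\bbN}$ be a Riesz basis of root vectors. Take $n$ as in
\eqref{4.1} and put $f=f_n^+$. Since $\lambda_n^+$ is algebraically simple,
\eqref{3.2} shows that $\la f,h_k\ra=0$ unless $h_k$ is a multiple of $f$. The
$h_k$ are complete and linearly independent, so exactly one of them is such a
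multiple. Applying $\la f,\cdot\,\ra$ to the expansion of $h\in L^2$, we see
that the corresponding term of that expansion is
\begin{equation}
Q_nh=\frac{\la f,h\ra}{\la f,f\ra}\,f. \label{4.2}
\end{equation}
The coordinate projections of a basis are uniformly bounded, while
$\|Q_n\|_{2\to2}=|\la f,f\ra|^{-1}\geq\kappa_n/2$. Hence the $\kappa_n$ are
bounded.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t1.2}]
Suppose that the $\kappa_n$ in \eqref{4.1} are bounded by $M\geq1$. If $n>N$ and
$\lambda_n^+=\lambda_n^-$, then every nonzero element of $E_n$ is a root vector,
and we let $f_n^+,f_n^-$ be any orthonormal basis of $E_n$. For every $n>N$ and
$h=\alpha^+f_n^++\alpha^-f_n^-$ we then have
\begin{equation}
|\alpha^\pm|\leq2M\|h\|_2, \qquad \|h\|_2\leq|\alpha^+|+|\alpha^-|.
\label{4.3}
\end{equation}
This is clear if $\lambda_n^+=\lambda_n^-$. Otherwise
$\alpha^\pm=\la f_n^\pm,h\ra/\la f_n^\pm,f_n^\pm\ra$ by \eqref{3.2}, and
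\eqref{4.1} applies.

By \eqref{2.3} and \eqref{4.3}, the $2\times2$ transition matrices between the
bases $u_n,v_n$ and $f_n^+,f_n^-$ of $E_n$ are bounded uniformly in $n$, and so
are their inverses. Their direct sum is therefore a bounded, boundedly
invertible operator on $\ell^2$. Consequently, the system in Lemma \ref{l2.2}
remains a Riesz basis when each pair $u_n,v_n$ is replaced by $f_n^+,f_n^-$.
Choosing a basis of root vectors in the finite-dimensional space $\ran(S)$
completes the proof.
\end{proof}

\section{The Proof of Theorem \ref{t1.4}} \label{s5}

Let $p\in(1,\infty)$ and $(1/p)+(1/q)=1$. Corollary \ref{c1.5} will follow from
the case $p=2$ and Theorem \ref{t1.2}.

\begin{proof}[Proof of necessity in Theorem \ref{t1.4}]
The argument leading to \eqref{4.2} applies to any Schauder basis of root
vectors in $L^p$, and the coordinate projections of a Schauder basis are
uniformly bounded. By H\"older's inequality and \eqref{4.1},
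\begin{equation*}
\|Q_n\|_{p\to p}=\frac{\|f\|_p\|f\|_q}{|\la f,f\ra|}
\geq\frac{1}{|\la f,f\ra|}\geq\frac{\kappa_n}{2}. \qedhere
\end{equation*}
\end{proof}

For the converse we use two classical facts about functions on the circle
\cite[Ch.\ VII and Theorem XII.2.3]{Zy90}. The Fourier series of an
$L^p$-function converges in $L^p$ (M.\ Riesz). For $r\in(1,2]$, the map to
Fourier coefficients is bounded from $L^r$ to $\ell^{r/(r-1)}$
(Hausdorff--Young). We apply these to $h\in L^p$, extended by
$h(x+\pi)=h(x)$ if $H=H^P$ and by $h(x+\pi)=-h(x)$ if $H=H^{AP}$.

\begin{proof}[Proof of sufficiency in Theorem \ref{t1.4}]
By the first fact, $\{c_n,s_n\}_{n>N}$, ordered by increasing $n$, is a Schauder
basis of its closed span in $L^p$, and this span has the same codimension as
in $L^2$. By the second fact with $r=\min(p,2)$, \eqref{2.1}, and H\"older's
inequality, the operator \eqref{2.4} satisfies
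\begin{equation*}
\|Kh\|_\infty\leq C\bigg(\sum_{n>N}n^{-r}\bigg)^{1/r}\|h\|_p.
\end{equation*}
Increasing $N$, we may assume $\|K\|_{p\to p}<1$. By \eqref{2.2}, $S$ is bounded
from $L^1$ to $L^\infty$, so it defines a projection in $L^p$ with the same
range. The proof of Lemma \ref{l2.2} now shows that a basis of root vectors of
$\ran(S)$, followed by the pairs $u_n,v_n$, is a Schauder basis of $L^p$.

In the expansion of $h\in L^p$, the coefficients of $u_n$ and $v_n$ are Fourier
coefficients of $(I+K)^{-1}(h-Sh)$, so they tend to zero. Rewrite the $n$th pair
of terms as $\alpha_n^+f_n^++\alpha_n^-f_n^-$, with $f_n^\pm$ as in Section
\ref{s4}. The uniform bounds on the transition matrices give
$\alpha_n^\pm\to0$ and $\sup_{n>N}\|f_n^\pm\|_\infty<\infty$. Hence the new
series converges to $h$ in $L^p$ also when the pairs are split into single
terms. The expansion is unique, since grouping its terms in pairs returns the
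expansion with respect to $u_n,v_n$.
\end{proof}

\section{Some Remarks} \label{s6}

We conclude with two comments on the meaning of the criterion.

\begin{remark} \label{r6.1}
The operator $Q_n$ in \eqref{4.2} is the Riesz projection of $H$ for
$\lambda_n^+$, since the two agree on all root vectors, and these are complete
by Lemma \ref{l2.2}. Theorem \ref{t3.1} thus gives, whether or not a basis of
root vectors exists,
\begin{equation}
\|Q_n\|_{2\to2}=\kappa_n[1+O(1/n)]. \label{6.1}
\end{equation}
Here $1/\kappa_n$ is the eccentricity of the (possibly degenerate) ellipse
through $\mu_n$ with foci $\lambda_n^\pm$. For real-valued $V$, the point $\mu_n$
lies on the segment between the foci and $\|Q_n\|_{2\to2}=\kappa_n=1$.
\end{remark}

\begin{remark} \label{r6.2}
As in \cite{GT12}, every nonzero element of a root subspace counts as a root
vector, which is why double eigenvalues impose no condition. The function
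$f_n^+$ in Section \ref{s4} can always be chosen to be an eigenfunction. If one
requires in addition that a normalized eigenfunction $f$ and its associated
function $h$ satisfy $(H-\lambda I)h=f$ exactly, the problem is a different
one; see \cite[Theorem 1]{SV09}.
\end{remark}

\end{document}
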